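\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[Differentials on $\beta_{sp^n/j}$]{Differentials on the secondary periodic elements $\beta_{sp^n/j}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55T15; Secondary 55Q45, 55Q51, 55N22.}
\keywords{stable homotopy groups of spheres, Adams--Novikov spectral sequence, beta family, $v_2$-self map}

\begin{abstract}
Let $p\geqslant5$. We prove that $\beta_{sp^n/j}$ supports a non-trivial differential $d_{2p-1}$ in the Adams--Novikov spectral sequence whenever $2\leqslant s\leqslant p-1$, $n\geqslant6$, $j\not\equiv1 \bmod p$ and $j>1+p^n+sp^n/(p^2-p+1)$. To our knowledge, these are the first differentials on the $2$-line at these primes other than those of Toda and Ravenel. We also deduce that $S^0/(p,v_1^j)$ lacks infinitely many $v_2$-self maps, as $j$ varies, which its $BP$-homology permits.
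\end{abstract}
\maketitle

\section{Introduction}

Throughout, $p\geqslant5$ is a prime, $q=2p-2$, and spectra are $p$-local. For a comodule $N$ we write $H^{r,t}N=\Ext^{r,t}_{BP_*BP}(BP_*,N)$. The $E_2$-term of the Adams--Novikov spectral sequence ($ANSS$) for $\pi_*S^0$ is $H^*BP_*$, and its first possible differential is $d_{2p-1}$.

The $1$-line $H^1BP_*$ consists of permanent cycles. The $2$-line was computed by Miller, Ravenel and Wilson \cite{MRW}. Put $a_0=1$ and $a_n=p^n+p^{n-1}-1$ for $n\geqslant1$. The elements of order $p$ in $H^2BP_*$ are spanned by classes $\beta_{sp^n/j}$, where $p\nmid s$ and $1\leqslant j\leqslant a_n$, with the further condition $j\leqslant p^n$ when $s=1$. It is a long-standing problem to decide which of them survive. Most of the known results are positive.

Oka \cite{Oka75,Oka77,Oka83} showed that $\beta_{sp^n/j}$ survives for $j\leqslant2^{n-1}(p-1)$, and for $j\leqslant2^{n-1}p$ if $s\geqslant2$.

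Shimomura \cite{Shi} extended the range for $n=2$ to $j\leqslant p^2-2$.

Hong and Wang \cite{HW} reached $j=p^2-1$ for $n=2$, and deduced that $h_0h_3$ survives in the Adams spectral sequence.

In the other direction, Toda \cite{Toda} found a differential on $\beta_{p/p}$, and Ravenel \cite{Rav78} extended it to all $\beta_{p^n/p^n}$ with $n\geqslant1$. We know of no other non-trivial differential on the $2$-line for $p\geqslant5$. In particular we know of none on the elements with $j>p^n$, although \cite{HW} leaves these out of its list of possible survivors. The $E(2)$-local sphere gives no obstruction, since its $ANSS$ collapses.

For $s\geqslant2$ and $n\geqslant 4$ put
\[
J=J(s,n)=1+p^n+\frac{sp^n}{p^2-p+1}.
\]
Our main result is the following.

\begin{thmA}
Let $2\leqslant s\leqslant p-1$, $n\geqslant6$ and $J<j\leqslant a_n$. If $j\not\equiv1\bmod p$, then
\[
d_{2p-1}(\beta_{sp^n/j})\neq0
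\]
in the $ANSS$ for $S^0$.
\end{thmA}

{\bf Remark.} As $n$ grows, the interval $J<j\leqslant a_n$ fills a proportion $1-sp/(p^2-p+1)>0$ of the interval $p^n<j\leqslant a_n$. The differential is given explicitly in \eqref{eq:target}. The proof also applies to $n=4,5$ whenever \eqref{eq:window} holds. For example, at $p=5$ it covers $\beta_{1250/j}$ for $686\leqslant j\leqslant749$, $j\not\equiv1\bmod5$.

Let $M$ be the mod $p$ Moore spectrum, and let $M(1,j)$ be the cofiber of the $j$-th power of the Adams self map $v_1$ of $M$. For $s\geqslant2$ and $j\leqslant a_n$, the comodule $BP_*M(1,j)$ has an endomorphism congruent to $v_2^{sp^n}$ modulo $v_1$.

\begin{corB}
Let $2\leqslant s\leqslant p-1$, $n\geqslant6$ and $j\leqslant a_n$.
\begin{enumerate}
\item[(a)] If $j>J$, then $\beta_{sp^n/j}$ detects no element of order $p$ in $\pi_*S^0$. No congruence on $j$ is needed.
\item[(b)] If $j>J+a_{n-2}$, then $M(1,j)$ has no self map of degree $sp^n|v_2|$ which is a $K(2)$-equivalence.
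\end{enumerate}
\end{corB}

The range in (b) is non-empty for $s\leqslant p-2$ and $n$ large.

The proof has two parts. The topological part is an exact formula for $d_{2p-1}$ on the image of the Frobenius in $H^1(BP_*/p)$. It follows Toda's extended power argument \cite{Toda} and Bruner's formulas for the classical Adams spectral sequence \cite{BMMS}, in the filtered form used in \cite{Til,BX}.

The main work is to show that the target is non-zero in the $E_2$-term. Ravenel \cite{Rav78} detected his targets with an automorphism of order $p$ of a formal group of height $p-1$. We use instead a family of formal group laws with \emph{additive} reduction, in which any two sufficiently close members are isomorphic over the ring of integers. This maps $H^*(BP_*/p)$, up to a controlled error, to the cohomology of $\mathbb G_a$ acting by small translations. The error is handled by the trace argument behind almost purity in characteristic $p$ (\emph{cf.}\ \cite{GR}). The differentials in the localized Adams spectral sequence of \cite{MRS} suggested where to look.

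We do not settle the cases $j\leqslant J$ or $s>p$. In particular the survival of $\beta_{p^n/p^n-1}$ and $h_0h_{n+1}$ for general $n$, which is discussed in \cite{HW}, remains open.

Section 2 recalls the elements $\beta_{sp^n/j}$ and some properties of the cobar complex. Section 3 proves the non-vanishing theorem in the $E_2$-term. Section 4 proves the formula for $d_{2p-1}$, and Section 5 combines the two.

\section{The elements $\beta_{sp^n/j}$ and the Frobenius}

Let $\Omega^\bullet$ be the unnormalized cobar complex of $BP_*/p$. It is a cosimplicial commutative $\F$-algebra with cohomology $H^*(BP_*/p)$. A ring map $\Omega^r\to R$ is a chain of $r$ strict isomorphisms of $p$-typical formal group laws over $R$. Writing $v_i'=\eta_R(v_i)$ and $t_0=1$, we have in $\Omega^1[[T]]$ the relation \cite[A2.2.5]{Rav86}
\begin{equation}\label{eq:unit}
{\sum_{l\geqslant0,\,i\geqslant1}}^{\!\!\!\!F}\ t_l\,(v_i')^{p^l}T^{p^{l+i}}
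={\sum_{l\geqslant0,\,i\geqslant1}}^{\!\!\!\!F}\ v_i\,t_l^{p^i}T^{p^{l+i}} .
\end{equation}
In particular $v_1'=v_1$ and $v_2'=v_2+v_1t_1^p-v_1^pt_1$.

We use the connecting homomorphisms
\[
\delta_0:H^r(BP_*/p)\to H^{r+1}BP_*,\qquad
\delta_1:H^0(BP_*/(p,v_1^\infty))\to H^1(BP_*/p).
\]
A class in $H^*BP_*$ and its reduction mod $p$ are denoted by the same symbol. Put $\alpha_k=\delta_0(v_1^k)$ and $h_0=[t_1]$. Then $\alpha_k$ reduces to $kv_1^{k-1}h_0$. We write $\doteq$ for equality up to a unit of $\F$.

For $n\geqslant2$ put $e_n=(p+1)(p^{n-1}-1)$ and $m_n=p^n-p^{n-1}+1$. Note that $e_n+1=pa_{n-1}$ and $e_n+p=a_n$. The elements $x_n\in v_2^{-1}BP_*/p$ of \cite{MRW} are
\begin{align*}
x_0&=v_2,\qquad x_1=v_2^p-v_1^pv_2^{-1}v_3,\\
x_2&=x_1^p-v_1^{e_2}v_2^{m_2}-v_1^{p^2+p-1}v_2^{p^2-2p}v_3,\\
x_n&=x_{n-1}^p-2v_1^{e_n}v_2^{m_n}\qquad(n\geqslant3).
\end{align*}
By \cite[Theorem 5.3]{MRW}, $H^0(v_2^{-1}BP_*/(p,v_1^\infty))$ has a basis consisting of the $1/v_1^i$ and the $x_r^u/v_1^i$ with $p\nmid u$ and $1\leqslant i\leqslant a_r$.

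From now on fix $s\geqslant2$ prime to $p$. For $j\leqslant a_n$, the class $x_n^s/v_1^j$ involves no negative powers of $v_2$. We put
\[
\xi_{n,j}=\delta_1(x_n^s/v_1^j)\in H^1(BP_*/p),\qquad\text{so that}\qquad \beta_{sp^n/j}=\delta_0\xi_{n,j}.
\]

The $p$-th power map of $\Omega^\bullet$ induces a ring endomorphism $\varphi$ of $H^*(BP_*/p)$, the \emph{Frobenius}. For a $1$-cocycle $c$ in a cosimplicial commutative $\F$-algebra, define the $2$-cocycle
\[
\langle c\rangle=\sum_{l=1}^{p-1}\frac1p\binom pl(d^2c)^l(d^0c)^{p-l}.
\]

\begin{lemma}\label{lem:frob}
\textup{(a)} For a $1$-cocycle $c\in\Omega^1$ we have $\delta_0\varphi[c]=-[\langle c\rangle]$ in $H^2(BP_*/p)$. Hence $\varphi\delta_0\varphi[c]=\delta_0\varphi^2[c]$.

\textup{(b)} We have $v_1\xi_{n,j}=\xi_{n,j-1}$. If $n\geqslant2$ and $j<a_n$, then $\varphi\xi_{n,j}=\xi_{n+1,pj}$.
\end{lemma}

\begin{proof}
Lift $c$ to $\tilde c\in BP_*BP$. Then $d^1\tilde c\equiv d^0\tilde c+d^2\tilde c$ mod $p$, so the $p$-th powers of the two sides agree mod $p^2$. This gives the first formula in (a). The second follows because $\langle c\rangle^p=\langle c^p\rangle$ in the ring $\Omega^2$. For (b), observe that $pj\leqslant e_{n+1}$, so $x_{n+1}\equiv x_n^p$ mod $v_1^{pj}$.
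\end{proof}

The next lemma will let us pass from the Moore spectrum to the sphere.

\begin{lemma}\label{lem:center}
Let $y\in H^2(BP_*/p)$ and $k\geqslant1$. If $v_1^ky^p\neq0$, then $h_0v_1^{k-1}y^p\neq0$.
\end{lemma}

\begin{proof}
Over an $\F$-algebra, the automorphism $[1+p](T)=T+_Fv_1T^p+_F\cdots$ of a formal group law is strict and commutes with all isomorphisms. So $(f,l)\mapsto[1+p]^l\circ f$ is a map of groupoids $\mathcal G\times\Z\to\mathcal G$, where $\mathcal G$ is represented by $(\Omega^0,\Omega^1)$. It preserves internal degrees. By the K\"unneth theorem it induces a ring map
\[
\Theta:H^*(BP_*/p)\longrightarrow H^*(\Z;\F)\otimes H^*(BP_*/p)=E[\zeta]\otimes H^*(BP_*/p)
\]
which is the identity modulo $\zeta$. We have $\Theta(v_1)=v_1$. Since $t_1([1+p]^l\circ f)=t_1(f)+lv_1$, we have $\Theta(h_0)=h_0+\zeta v_1$. Since $\zeta^2=0$, we have $\Theta(y^p)=y^p$. Thus the coefficient of $\zeta$ in $\Theta(h_0v_1^{k-1}y^p)$ is $v_1^ky^p$.
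\end{proof}

\section{Non-trivial $p$-th powers in the $ANSS$ $E_2$-term}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:power}
Let $m\geqslant2$, $1\leqslant i<a_m$ and $k\geqslant0$. If
\[
p^2i-k>p^{m+2}\Bigl(1+\frac{s}{p^2-p+1}\Bigr),
\]
then $v_1^k\beta_{sp^{m+1}/pi}^{\,p}\neq0$ in $H^{2p}(BP_*/p)$.
\end{theorem}

We fix an integer $N\geqslant2$, to be chosen large at the end, and put
\[
\tau=1+p^{2-N},\qquad \sigma=p^2-p+\tau,\qquad\lambda=p^{N+2}.
\]
Thus $1<\tau\leqslant2$ and $\sigma+p=p^2+\tau$. Let $X_n(v_1,v_2)$ be the polynomial obtained from $x_n$ by setting $v_3=0$:
\[
X_2=v_2^{p^2}-v_1^{e_2}v_2^{m_2},\qquad X_n=X_{n-1}^p-2v_1^{e_n}v_2^{m_n}\quad(n\geqslant3).
\]

\subsection*{Nearby formal group laws are integrally isomorphic}

\begin{lemma}\label{lem:integral}
Let $E$ be a field of characteristic $p$ with a real valuation $\nu$. Consider a ring map $\Omega^1\to E$, and denote the images of $v_i,v_i',t_i$ by the same symbols. Suppose that $v_i=v_i'=0$ for $i\geqslant3$, that $\nu(v_1)=\sigma$ and $\nu(v_2)=\nu(v_2')=\tau$, and that
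\[
\nu\bigl(X_N(v_1,v_2')-X_N(v_1,v_2)\bigr)\geqslant p^N(\sigma+p).
\]
Then $\nu(t_i)\geqslant0$ for all $i$.
\end{lemma}

\begin{proof}
We use the following elementary fact three times:
\begin{equation}\label{eq:AS}
\text{if }\nu(y^p+Ay)\geqslant pr\text{ and }\nu(A)\geqslant(p-1)r,\text{ then }\nu(y)\geqslant r.
\end{equation}
Put
\[
\Delta=v_2'-v_2=v_1t_1^p-v_1^pt_1,\qquad D_n=X_n(v_1,v_2')-X_n(v_1,v_2).
\]

{\bf 1.} We show that $\nu(\Delta)\geqslant\mu$, where $\mu=\sigma+p\tau/(p+1)$.

The element $D_N-\Delta^{p^N}$ is a linear combination over $\F$ of the elements $\bigl(v_1^{e_n}((v_2')^{m_n}-v_2^{m_n})\bigr)^{p^{N-n}}$ for $2\leqslant n\leqslant N$. The expression in the outer brackets has valuation at least $e_n\sigma+(m_n-1)\tau+\nu(\Delta)$, and
\[
e_n\sigma+(m_n-1)\tau-(p^n-1)\mu=(p^{n-1}-p)\Bigl(\sigma-\frac{\tau}{p+1}\Bigr)\geqslant0.
\]
If $\nu(\Delta)<\mu$, these elements therefore have larger valuation than $\Delta^{p^N}$. Then $\nu(D_N)=p^N\nu(\Delta)<p^N(\sigma+p)$, contrary to hypothesis. So $\nu(\Delta)\geqslant\mu$. Applying \eqref{eq:AS} to $\Delta/v_1$ gives $\nu(t_1)\geqslant\tau/(p+1)$.

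{\bf 2.} Put $u=t_1^{p^2}-v_2^{p-1}t_1$. We show that $\nu(u)\geqslant p^2$.

Let $U=u^p+(v_1v_2^{p-1})^{p-1}u$. We claim that for $2\leqslant n\leqslant N$, modulo elements of valuation at least $p^n(\sigma+p)$,
\begin{equation}\label{eq:Dn}
D_n\equiv v_1^{p^n}U^{p^{n-2}}+2v_1^{a_n}v_2^{p^n-p^{n-1}}t_1 .
\end{equation}
For $n=2$, expand $(v_2')^{m_2}=(v_2+\Delta)(v_2^p+\Delta^p)^{p-1}$ in powers of $\Delta$. After multiplication by $v_1^{e_2}$, the terms of degree at least $p+1$ in $\Delta$ have valuation at least
\[
(p^2-1)\sigma+(p^2-2p)\tau+(p+1)\mu=p^2(\sigma+p)+p^2(\tau-1),
\]
so they may be dropped. Multiples of $v_1^{2p^2-1}$ by integral elements may also be dropped. This leaves
\begin{align*}
D_2&\equiv\Delta^{p^2}-v_1^{p^2-1}\bigl(v_2^{p^2-p}\Delta-v_2^{(p-1)^2}\Delta^p\bigr)\\
&\equiv v_1^{p^2}u^p+v_1^{a_2}\bigl(v_2^{p^2-p}t_1+v_2^{(p-1)^2}t_1^{p^2}\bigr)
=v_1^{p^2}U+2v_1^{a_2}v_2^{p^2-p}t_1 .
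\end{align*}
For $n\geqslant3$, the difference between $(v_2')^{m_n}-v_2^{m_n}$ and $v_2^{m_n-1}\Delta$ has valuation at least $p^{n-1}\sigma$, because $p^{n-1}$ divides $m_n-1$. Moreover
\[
(e_n+p^{n-1})\sigma-p^n\sigma=(2p^{n-1}-p-1)\sigma\geqslant\tfrac32p^{n-1}\cdot\tfrac45p^2>p^{n+1}.
\]
Hence
\[
D_n\equiv D_{n-1}^p-2v_1^{e_n}v_2^{m_n-1}(v_1t_1^p-v_1^pt_1).
\]
Since $e_n+1=pa_{n-1}$ and $e_n+p=a_n$, this proves \eqref{eq:Dn} by induction.

For $n=N$, the last term of \eqref{eq:Dn} has valuation at least
\[
a_N\sigma+(p^N-p^{N-1})\tau=p^N(\sigma+p)+p^N(\tau-1)-\sigma\geqslant p^N(\sigma+p),
\]
because $p^N(\tau-1)=p^2\geqslant\sigma$. The hypothesis on $D_N$ now gives $\nu(U)\geqslant p^3$. As $\nu(v_1v_2^{p-1})\geqslant p^2$, \eqref{eq:AS} gives $\nu(u)\geqslant p^2$.

{\bf 3.} We show by induction that $\nu(t_i)\geqslant1$ for $i\geqslant2$.

The coefficient of $T^{p^{i+1}}$ in \eqref{eq:unit} gives
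\begin{equation}\label{eq:ti}
v_1t_i^p-v_1^{p^i}t_i=t_{i-1}(v_2')^{p^{i-1}}-v_2t_{i-1}^{p^2}+R_i,
\end{equation}
where $R_i$ comes from the non-linear terms of the two formal sums and involves only $t_l$ with $l<i$.

Each term of $R_i$ is an integer multiple of a product of a monomial in $v_1,v_2$ of degree $2(b-1)>0$ and of $b$ coefficients of summands of \eqref{eq:unit}. Each of these $b$ coefficients has valuation at least $\tau$. Either the monomial is divisible by $v_1$ and $b\geqslant p$, or it is divisible by $v_2$ and $b\geqslant p^2$. So
\[
\nu(R_i)\geqslant\min(\sigma+p\tau,\ \tau+p^2\tau)\geqslant\sigma+p .
\]
For $i=2$, the other terms on the right of \eqref{eq:ti} add up to $t_1\Delta^p-v_2u$. By Steps 1 and 2 this has valuation at least $p^2+\tau=\sigma+p$. For $i\geqslant3$, they have valuations at least $1+p^2\tau$ and $\tau+p^2$ by induction, and both numbers are at least $\sigma+p$. Thus $\nu(t_i^p-v_1^{p^i-1}t_i)\geqslant p$, and \eqref{eq:AS} gives $\nu(t_i)\geqslant1$.
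\end{proof}

\subsection*{Comparison with a groupoid of translations}

Let $\cO=\F[\epsilon^{1/p^{N-2}}]$ and $K=\cO[\epsilon^{-1}]$. All exponents of $\epsilon$ below lie in $p^{2-N}\Z$. Put
\[
K^r=K[w_0^{\pm1},\dots,w_r^{\pm1}],\qquad
C^r=\cO[w_0^{\pm1},\dots,w_r^{\pm1},\eta_1,\dots,\eta_r]\subset K^r,
\]
where $\eta_l=(w_l-w_{l-1})/\epsilon^\lambda$. We regard $K^r$ as the $(r+1)$-fold tensor power of $K^0=K[w^{\pm1}]$ over $K$. This makes $K^\bullet$ a cosimplicial ring whose cofaces insert a factor $1$, and $C^\bullet$ is a cosimplicial subring.

The ring $C^r$ is a localization of the polynomial ring $\cO[w_0,\eta_1,\dots,\eta_r]$. Let $\nu$ be its $\epsilon$-adic valuation, with $\nu(\epsilon)=1$. Then $C^r=\{f\in K^r\mid\nu(f)\geqslant0\}$.

Define $W(z)\in\cO[z]$ by
\[
X_N(\epsilon^\sigma,\epsilon^\tau z)=\epsilon^{p^N\tau}W(z).
\]
It is monic of degree $p^N$, it is divisible by $z$, and its other coefficients have positive valuation. Its derivative is a unit of $K$ times $z^{m_N-1}$. In the ring $L_0=K^0[z]/(W(z)-w)$ the element $z$ is a unit, so $L_0$ is finite free and \'etale over $K^0$.

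Let $F_z$ be the $p$-typical formal group law over $L_0$ with
\[
v_1=\epsilon^\sigma,\qquad v_2=\epsilon^\tau z,\qquad v_i=0\quad(i\geqslant3).
\]
Let $F_0$ be the one over $K$ with $v_1=\epsilon^\sigma$ and $v_i=0$ for $i\geqslant2$. Let $L$ be the $L_0$-algebra classifying strict isomorphisms between $F_z$ and $F_0$. By \eqref{eq:unit}, it is obtained by adjoining $t_1,t_2,\dots$ subject to equations
\[
v_1t_i^p-v_1^{p^i}t_i=\text{a polynomial in }t_1,\dots,t_{i-1}.
\]
Since $v_1$ is a unit, $L$ is an increasing union of finite free \'etale $K^0$-algebras $L_a$.

Over $L^{\otimes(r+1)}$ (tensor products over $K$) we have $r+1$ formal group laws, each with a strict isomorphism to $F_0$. Composing these isomorphisms gives a map of cosimplicial rings
\[
\Psi:\Omega^\bullet\longrightarrow L^{\otimes(\bullet+1)}\supset K^\bullet\supset C^\bullet .
\]

\begin{lemma}\label{lem:trace}
Let $g\in\Omega^r$, and suppose that $f=\Psi(dg)$ lies in $C^{r+1}$. Then there is an integer $h\geqslant0$ such that $\epsilon^hf^{p^l}$ is a coboundary in $C^\bullet$ for every $l\geqslant0$.
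\end{lemma}

\begin{proof}
Extend $\nu$ to an algebraic closure $E$ of the fraction field of $C^r$. Consider any $K^r$-algebra map $L^{\otimes(r+1)}\to E$, and let $z_0,\dots,z_r\in E$ be the images of $z$. From $W(z_b)=w_b$ and $\nu(w_b)=0$ we get $\nu(z_b)=0$. Also $\nu(w_b-w_{b-1})\geqslant\lambda$, and $p^N\tau+\lambda=p^N(\sigma+p)$. So Lemma \ref{lem:integral} applies to each pair of consecutive formal group laws. Hence every such map sends $\Psi(\Omega^r)$ into the valuation ring of $E$.

Choose $a$ with $\Psi(g)\in L_a^{\otimes(r+1)}$. As $L_a$ is finite, \'etale and faithfully flat over $K^0$, there is $e\in L_a$ with trace $1$. Define $T_0:L_a\to K^0$ by $T_0(y)=\operatorname{Tr}(ey)$. Since $T_0(1)=1$, its tensor powers commute with the cofaces. They form a chain map
\[
T:L_a^{\otimes(\bullet+1)}\to K^\bullet
\]
which is the identity on $K^\bullet$.

Choose an integer $h'\geqslant0$ such that $\epsilon^{h'}e$ is integral over $C^0$, and put $h=(r+1)h'$. The element $T(\Psi(g)^{p^l})$ is the sum of the images of $e^{\otimes(r+1)}\Psi(g)^{p^l}$ under the $K^r$-algebra maps $L_a^{\otimes(r+1)}\to E$. It therefore has valuation at least $-h$, for every $l$. So $\epsilon^hT(\Psi(g)^{p^l})$ lies in $C^r$. Its coboundary is $\epsilon^hT(f^{p^l})=\epsilon^hf^{p^l}$.
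\end{proof}

\subsection*{The cohomology of translations}

Let $c_0=(w_1^s-w_0^s)/\epsilon^\lambda$, a cocycle in $C^1$. For $l\geqslant0$, let $B_l\in C^{2p}$ be the $p$-fold cup power of $\langle c_0^{p^l}\rangle$. In the ring $C^{2p}$ we have $B_l=B_0^{p^l}$.

\begin{lemma}\label{lem:Ga}
If $0\leqslant\kappa<(p-1)p^l\lambda$, then $\epsilon^\kappa B_l$ is not a coboundary in $C^\bullet$.
\end{lemma}

\begin{proof}
Put $\varpi=\epsilon^{p^l\lambda}$ and $R=\cO[w^{\pm1}]/\varpi^{p-1}$. Then $C^r/\varpi^{p-1}=R[\eta_1,\dots,\eta_r]$. This is the cobar complex of $\mathbb G_a=\operatorname{Spec}\F[\eta]$ with coefficients in $R$, where the coaction is $w\mapsto w+\epsilon^\lambda\eta$.

Since $c_0\equiv sw_0^{s-1}\eta_1$ mod $\epsilon^\lambda$, we can write
\[
\langle c_0^{p^l}\rangle=s\,w_0^{(s-1)p^{l+1}}\langle\eta^{p^l}\rangle+\varpi b,\qquad b\in C^2 .
\]
The first term on the right is a cocycle mod $\varpi^p$, so $b$ is a cocycle mod $\varpi^{p-1}$. Let $y\in H^2(\mathbb G_a;\F)$ be the class of $\langle\eta^{p^l}\rangle$. The ring $H^*(\mathbb G_a;R)$ is graded commutative of characteristic $p$, and $\varpi^p=0$ in it. Hence
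\[
[B_l]=s\,w^{(s-1)p^{l+2}}y^p\quad\text{in }H^{2p}(\mathbb G_a;R).
\]
The coefficient is an invariant unit of $R$. So it suffices to show that $\epsilon^\kappa y^p\neq0$.

We restrict to a truncated polynomial subalgebra of the distribution algebra of $\mathbb G_a$, as in \cite{SFB}. Let $D$ be the distribution dual to $\eta^{p^l}$ in the monomial basis. It generates a subalgebra $\Lambda=\F[D]/(D^p)$. For $0<b,b'<p$, the value of $\langle\eta^{p^l}\rangle$ on $D^b\otimes D^{b'}$ is $(p-1)!$ if $b+b'=p$, and zero otherwise. So $y$ restricts to a polynomial generator of $\Ext_\Lambda^*(\F,\F)$. Consequently $\epsilon^\kappa y^p$ restricts to a unit multiple of the class of $\epsilon^\kappa$ in
\[
\Ext^{2p}_\Lambda(\F,R)=\ker D/\operatorname{im}D^{p-1}.
\]
On $R$, the operator $D$ is $\varpi$ times the $p^l$-th divided derivative in $w$. Thus $D^{p-1}=0$ on $R$. Since $\epsilon^\kappa\neq0$ in $R$, the lemma follows.
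\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
We have $\tau\to1$ as $N\to\infty$. So we can choose $N\geqslant m$ such that
\begin{equation}\label{eq:ineq}
(p^2i-k)\,\sigma>p^{m+2}(p^2-p+1+s\tau).
\end{equation}
By Lemma \ref{lem:frob}, the class in question is $v_1^k(\delta_0\varphi\xi_{m,i})^p$. Applying $\varphi^{N-m}$ to it replaces $(m,i,k)$ by $(N,p^{N-m}i,p^{N-m}k)$, and this preserves \eqref{eq:ineq}. We may therefore assume that $m=N$.

Choose $\tilde x\in BP_*/p$ which is congruent to $x_N^s$ mod $v_1^{a_N}$ and to $X_N^s$ mod $v_3$. (Delete from $x_N^s-X_N^s$ all monomials divisible by $v_1^{a_N}$.) Then $\xi_{N,i}$ is represented by $c=v_1^{-i}(\eta_R\tilde x-\tilde x)$. Since $\Psi(\tilde x)=\epsilon^{sp^N\tau}w^s$, we get
\[
\Psi(c)=\pm\epsilon^\gamma c_0,\qquad\gamma=sp^N\tau+\lambda-i\sigma .
\]
Here $\gamma>0$, because $i\sigma<p^{N-1}(p+1)\sigma=\lambda-p^N+p^{N-1}(p+1)\tau$.

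By Lemma \ref{lem:frob}(a), our class is represented, up to sign, by $v_1^k$ times the $p$-fold cup power of $\langle c\rangle$. The image of this cocycle under $\Psi$ is $\pm\epsilon^\kappa B_0$, where $\kappa=k\sigma+p^2\gamma$. The inequality \eqref{eq:ineq} says exactly that $\kappa<(p-1)\lambda$.

Suppose the class is zero. By Lemma \ref{lem:trace} there is an $h$ such that $\epsilon^{h+p^l\kappa}B_l$ is a coboundary in $C^\bullet$ for all $l$. For large $l$ we have $h+p^l\kappa<(p-1)p^l\lambda$, which contradicts Lemma \ref{lem:Ga}.
\end{proof}

\section{A differential on the image of the Frobenius}

For $\xi=[t_1^p]$, the following theorem is Toda's differential. We do not assume that $\xi$ is a permanent cycle.

\begin{theorem}\label{thm:toda}
Let $\xi\in H^1(BP_*/p)$ be homogeneous. In the $ANSS$ for $M$,
\[
d_{2p-1}(\varphi\xi)\doteq v_1(\delta_0\xi)^p .
\]
\end{theorem}

\begin{proof}
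We use the filtered $E_\infty$-ring
\[
\cS^k=\Tot\,\tau_{\geqslant kq}\bigl(MU^{\wedge(\bullet+1)}\bigr),\qquad A^k=\gr^k\cS=\cS^k/\cS^{k+1}.
\]
It is the filtered model of the $ANSS$ (\emph{cf.}\ \cite{GIKR}), reindexed using the fact that the $E_2$-term vanishes in internal degrees not divisible by $q$. Thus
\[
\pi_{kq-r}A^k=H^{r,kq}BP_*,\qquad\pi_{kq-r}(A^k\wedge M)=H^{r,kq}(BP_*/p),
\]
and the boundary map $\partial:\gr^k\to\Sigma\gr^{k+1}$ induces $\pm d_{2p-1}$, both for $\cS$ and for $\cS\wedge M$.

We have $A^0=H\Z_{(p)}$ and $A^1=\Sigma^{q-1}H\F$, and $\cS^0/\cS^2$ is the Postnikov section $\tau_{\leqslant q-1}S^0$. Since $P^1$ detects $\alpha_1$, the map $\partial:A^0\to\Sigma A^1$ is a unit times the composite of reduction mod $p$ and $P^1$.

Let $\xi$ have internal degree $2m=kq>0$, so that $\xi\in\pi_{2m-1}(A^k\wedge M)$.

{\bf 1.} \emph{The Frobenius is a Dyer--Lashof operation.} The graded $E_\infty$-$H\F$-algebra $A\wedge M=A\otimes_{A^0}H\F$ is the totalization of a cosimplicial graded $E_\infty$-$H\F$-algebra $B^\bullet$ with $\pi_*B^\bullet=\pi_*(MU^{\wedge(\bullet+1)})/p$. The $1$-line injects into the homotopy of the equalizer of $B^0\rightrightarrows B^1$. There $\xi$ is the Mayer--Vietoris boundary of a cocycle $c\in\pi_{2m}B^1$. The operation $Q^m$ is stable, so it commutes with this boundary up to sign, and $Q^mc=c^p$. Hence $Q^m\xi\doteq\varphi\xi$.

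{\bf 2.} \emph{A universal example.} Let $Y=S^{2m-2}\cup_pe^{2m-1}$. Its mod $p$ homology has generators $x$ of degree $2m-1$ and $y=\beta x$, where $\beta$ is the homology Bockstein. By duality, $\xi$ is a map $Y\to A^k$, whose restriction to the bottom cell is $\pm\delta_0\xi$.

Let $\cY$ be the filtered spectrum which is $\Sigma^{-1}Y$ in filtration $k+1$ and zero in all other filtrations. A filtered map $\cY\to\mathcal T$ is the same thing as a map $Y\to\gr^k\mathcal T$. The graded pieces of $\cY$ are $Y$ in weight $k$ and $\Sigma^{-1}Y$ in weight $k+1$. So $\xi$ gives a map $\cY\to\cS$. Taking $p$-th extended powers, we get a filtered map
\[
f:\mathcal Z=\cS\otimes D_p\cY\wedge M\longrightarrow\cS\wedge M .
\]
The first two non-zero graded pieces of $\mathcal Z$ are
\begin{align*}
\gr^{pk}\mathcal Z&=H\F\wedge D_pY,\\
\gr^{pk+1}\mathcal Z&=(A^1\wedge M\wedge D_pY)\vee(H\F\wedge D_{p-1}Y\wedge\Sigma^{-1}Y).
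\end{align*}
The class $Q^mx\in\pi_{2pm-1}\gr^{pk}\mathcal Z$ maps under $f$ to $\pm Q^m\xi$.

{\bf 3.} \emph{The boundary of $Q^mx$.} The homology of $D_{p-1}Y$ is spanned by $y^{p-1}$ and $xy^{p-2}$. So the second summand of $\gr^{pk+1}\mathcal Z$ has no homotopy above degree $2pm-2p+1$, and in particular none in degree $2pm-2$.

Now map $\cY$ to the filtered spectrum which is $Y$ in filtrations $\leqslant k$ and zero above. On $\gr^{pk+1}\mathcal Z$ this induces the projection to the first summand. It follows that $\partial(Q^mx)$ is computed by the map $\partial:A^0\to\Sigma A^1$, smashed with $M\wedge D_pY$.

Let $\iota_0,\iota_1$ be the generators of $H_*(M;\F)$. Viewed as an integral homology class of $M\wedge D_pY$, the element $Q^mx$ reduces mod $p$ to $\iota_0\otimes Q^mx\pm\iota_1\otimes\beta Q^mx$. We have $Q^{m-1}x=0$ and $Q^{m-1}y=y^p$. The Nishida relations \cite[III.1.1]{BMMS} therefore give
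\[
P^1_*Q^mx=0,\qquad P^1_*\beta Q^mx=\pm Q^{m-1}\beta x=\pm y^p .
\]
Hence $\partial(Q^mx)\doteq\iota_1\otimes y^p$. Here $\iota_1$ corresponds to a generator of $\pi_q(A^1\wedge M)=\F\{v_1\}$. The class $y^p$ is carried by the bottom cell of $D_pY$, on which the map to $A^{pk}$ is $\pm(\delta_0\xi)^p$. Applying $f$ gives $\partial(\varphi\xi)\doteq v_1(\delta_0\xi)^p$.
\end{proof}

\section{The proof of Theorem A}

We use two standard properties of the $ANSS$. The differentials for $M$ commute with $v_1$, by naturality for the Adams map. The maps $\delta_0$ and $\delta_1$ commute with differentials up to sign, and are compatible with the boundary maps in homotopy, by the geometric boundary theorem \cite[2.3.4]{Rav86}.

Let $2\leqslant s\leqslant p-1$ and $n\geqslant6$. Put
\[
i=a_{n-2}-1,\qquad I=p^2i=p^n+p^{n-1}-2p^2,\qquad b=\beta_{sp^{n-1}/pi}.
\]
Then
\begin{equation}\label{eq:window}
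I-J\geqslant p,
\end{equation}
because
\[
I-J\geqslant\frac{p^{n-1}}{p^2-p+1}-2p^2-1>p^3-2p^2-1 .
\]
In what follows we use only \eqref{eq:window} and $n\geqslant4$.

By Lemma \ref{lem:frob}(b), $\xi_{n,I}=\varphi\xi_{n-1,pi}$. Theorem \ref{thm:toda} then gives, for $j\leqslant I$,
\begin{equation}\label{eq:moore}
d_{2p-1}(\xi_{n,j})\doteq v_1^{I-j+1}b^p .
\end{equation}
Applying $\delta_0$, we obtain
\begin{equation}\label{eq:target}
d_{2p-1}(\beta_{sp^n/j})\doteq\alpha_{I-j+1}\,\beta_{sp^{n-1}/pi}^{\,p}\qquad(j\leqslant I).
\end{equation}

\begin{lemma}\label{lem:moore}
If $J<j\leqslant a_n$, then $d_{2p-1}(\xi_{n,j})\neq0$ in the $ANSS$ for $M$.
\end{lemma}

\begin{proof}
Suppose first that $j\leqslant I$. Apply Theorem \ref{thm:power} with $m=n-2$ and $k=I-j+1$. Its hypothesis reads $j-1>J-1$, so the right side of \eqref{eq:moore} is non-zero. If $j>I$, then $v_1^{j-I}\xi_{n,j}=\xi_{n,I}$, and the first case applies.
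\end{proof}

\begin{proof}[Proof of Theorem A]
By \eqref{eq:window} we can choose $j_0\equiv j$ mod $p$ with $J<j_0\leqslant\min(j,I)$. Put $k=I-j_0+1$. Then $k\equiv1-j\not\equiv0$ mod $p$.

Reduced mod $p$, the map $\delta_0$ is a derivation of $H^*(BP_*/p)$, so it commutes with $v_1^{j-j_0}$. In $H^{2p+1}(BP_*/p)$ we therefore have, by \eqref{eq:moore},
\begin{align*}
v_1^{j-j_0}\,d_{2p-1}(\beta_{sp^n/j})&\doteq\delta_0\,d_{2p-1}(\xi_{n,j_0})\\
&\doteq\delta_0(v_1^kb^p)=k\,h_0v_1^{k-1}b^p .
\end{align*}
By Lemma \ref{lem:moore} and \eqref{eq:moore}, $v_1^kb^p\neq0$. By Lemma \ref{lem:center}, $h_0v_1^{k-1}b^p\neq0$ as well. Hence $d_{2p-1}(\beta_{sp^n/j})$ is non-zero, even after reduction mod $p$.
\end{proof}

\begin{proof}[Proof of Corollary B]
(a) Suppose that $\beta_{sp^n/j}$ detects an element of order $p$. That element is the boundary of a class in $\pi_*M$. The Adams--Novikov filtration of this class is congruent to $1$ mod $q$ by sparseness, and it is at most $1$ because the boundary raises filtration. So there is a permanent cycle $\xi\in H^1(BP_*/p)$ with $\delta_0\xi=\beta_{sp^n/j}$. The difference $\xi-\xi_{n,j}$ is the reduction of a class in $H^1BP_*$, and all such classes are permanent cycles. Thus $\xi_{n,j}$ is a permanent cycle, contrary to Lemma \ref{lem:moore}.

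(b) Restricting such a self map to the bottom cell gives a permanent cycle $x\in H^0(BP_*/(p,v_1^j))$ which is non-zero mod $v_1$. Expand $x/v_1^j$ in the basis recalled in Section 2. A term $x_r^u/v_1^{j'}$ which occurs has $j'\leqslant j$, and comparing degrees gives
\[
up^r=sp^n-l,\qquad 0\leqslant l=\frac{j-j'}{p+1}<p^{n-1}.
\]
The term with $l=0$ is $x_n^s/v_1^j$, and its coefficient is non-zero. If $l>0$, then $r\leqslant n-2$, so the term is killed by $v_1^{a_{n-2}}$. Hence
\[
\xi_{n,\,j-a_{n-2}}\doteq v_1^{a_{n-2}}\delta_1(x/v_1^j)
\]
is a permanent cycle. This contradicts Lemma \ref{lem:moore}.
\end{proof}

{\bf Remark.} Take $\xi=[t_1^{p^{n+1}}]$ in Theorem \ref{thm:toda}, and write $b_n=\delta_0\xi$. For $k\geqslant0$ we get
\[
d_{2p-1}\,\delta_0\bigl(v_1^k[t_1^{p^{n+2}}]\bigr)\doteq\alpha_{k+1}b_n^p .
\]
For $k=0$ this is Ravenel's differential, now without the indeterminacy that appears in \cite{Rav78}. For $k=1$ it is the formula proposed in \cite[(5.2)]{HW} for the differential on $\beta_{p^{n+1}/p^{n+1}-1}$. The method of Section 3 does not decide whether $\alpha_2b_n^p$ vanishes. Nor does it say anything about $\beta_{sp^n/j}$ for $s>p$, since then $J>a_n$.

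\begin{thebibliography}{99}

\bibitem{BMMS} R. R. Bruner, J. P. May, J. E. McClure and M. Steinberger, \emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in Math. 1176, Springer, 1986.

\bibitem{BX} R. Burklund and Z. Xu, \emph{The Adams differentials on the classes $h_j^3$}, arXiv:2302.11869.

\bibitem{GR} O. Gabber and L. Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.

\bibitem{GIKR} B. Gheorghe, D. C. Isaksen, A. Krause and N. Ricka, \emph{$\mathbb C$-motivic modular forms}, J. Eur. Math. Soc. 24 (2022).

\bibitem{HW} J. Hong and X. Wang, \emph{The secondary periodic element $\beta_{p^2/p^2-1}$ and its applications}, arXiv:1402.6074v1.

\bibitem{MRS} M. Mahowald, D. C. Ravenel and P. Shick, \emph{The triple loop space approach to the telescope conjecture}, Contemp. Math. 271 (2001).

\bibitem{MRW} H. R. Miller, D. C. Ravenel and W. S. Wilson, \emph{Periodic phenomena in the Adams--Novikov spectral sequence}, Ann. of Math. 106 (1977), 469--516.

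\bibitem{Oka75} S. Oka, \emph{A new family in the stable homotopy groups of spheres}, Hiroshima Math. J. 5 (1975).

\bibitem{Oka77} S. Oka, \emph{Realizing some cyclic $BP_*$-modules and applications to stable homotopy of spheres}, Hiroshima Math. J. 7 (1977).

\bibitem{Oka83} S. Oka, \emph{Small ring spectra and $p$-rank of the stable homotopy of spheres}, Contemp. Math. 19 (1983).

\bibitem{Rav78} D. C. Ravenel, \emph{The non-existence of odd primary Arf invariant elements in stable homotopy}, Math. Proc. Cambridge Philos. Soc. 83 (1978), 429--443.

\bibitem{Rav86} D. C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, 2nd ed., AMS Chelsea, 2004.

\bibitem{Shi} K. Shimomura, \emph{The beta elements $\beta_{tp^2/r}$ in the homotopy of spheres}, Algebr. Geom. Topol. 10 (2010).

\bibitem{SFB} A. Suslin, E. M. Friedlander and C. P. Bendel, \emph{Infinitesimal $1$-parameter subgroups and cohomology}, J. Amer. Math. Soc. 10 (1997).

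\bibitem{Til} S. Tilson, \emph{Squaring operations in the $RO(C_2)$-graded and real motivic Adams spectral sequences}, arXiv:1702.04632.

\bibitem{Toda} H. Toda, \emph{Extended $p$-th powers of complexes and applications to homotopy theory}, Proc. Japan Acad. 44 (1968), 198--203.

\end{thebibliography}

\end{document}
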